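\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\norm}[2]{\Vert #1 \Vert_{#2}}
\DeclareMathOperator{\diver}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp piecewise recovery]{Sharp reconstruction of piecewise Sobolev potentials in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Bukhgeim's formula recovers, almost everywhere, all complex-valued piecewise $W^{s,p}$-potentials with jumps on Lipschitz curves if and only if $s>\max\{1/p,1/3\}$ or $s=p=1$. In particular, the critical H\"older exponent is $1/3$. The formula also recovers every potential of bounded variation. For potentials without jumps we decide every pair $(s,p)$ except $(1/3,3)$. The main tool is an $L^3$ maximal estimate for the nonelliptic Schr\"odinger equation.
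\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and let $V\in L^2$ be a complex-valued potential that vanishes outside $\Omega$. We assume throughout that $0$ is not a Dirichlet eigenvalue of $-\Delta+V$, so that each $f\in H^{1/2}(\partial\Omega)$ determines one solution $u\in H^1(\Omega)$ of
\begin{equation*}
\left\{
\begin{array}{l}
\Delta u = V u\\
u \vert_{\partial \Omega} = f.
\end{array} \right.
\end{equation*}
The Dirichlet-to-Neumann (DtN) map $\Lambda_V$ sends $f$ to the normal derivative of $u$, understood in the weak sense:
$$
\int_{\partial\Omega}\Lambda_V[f]\,v=\int_\Omega Vuv+\nabla u\cdot\nabla v,\qquad v\in H^1(\Omega).
$$
We would like to compute $V$ from $\Lambda_V$. This is the Schr\"odinger version of Calder\'on's problem \cite{C80}; see \cite{SU87} for higher dimensions and \cite{Na96, AP06} for conductivities in the plane.

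For general planar potentials the decisive step was taken by Bukhgeim \cite{B08}, who introduced the solutions
$$
u_{\lambda,x}=e^{i\lambda\psi_x}(1+w_{\lambda,x}),\qquad \psi_x(z)=\tfrac12\big(z_1-x_1+i(z_2-x_2)\big)^2 .
$$
We normalise them as in \cite{AFR16,T17}; see Section~\ref{quadratic}. When $V$ is smooth, stationary phase leads to the reconstruction formula
\begin{equation}\label{formula}
\lim_{\lambda\to\infty}\frac{\lambda}{\pi}\int_{\partial\Omega}e^{i\lambda\overline{\psi_x}}\,(\Lambda_V-\Lambda_0)[u_{\lambda,x}]=V(x).
\end{equation}

Uniqueness is now known to require no smoothness. It was proved for $L^p$-potentials with $p>2$ in \cite{BIY15}, with $p>4/3$ in \cite{BTW20}, and recently with $p>1$ by C\^arstea and Wang \cite{CW26} and by Feizmohammadi \cite{F26}. Tejero \cite{T19} showed that potentials in $H^s$, $s>0$, are recovered if one averages in $x$ before taking the limit.

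The formula \eqref{formula} itself does require smoothness. Astala, Faraco and Rogers \cite{AFR16} related it to Carleson's convergence problem for the nonelliptic Schr\"odinger equation, studied in \cite{RVV06}. They proved that \eqref{formula} holds almost everywhere for $V\in H^{1/2}$, and that it can fail on a set of positive measure for $V\in H^s$, $s<1/2$. Their theorem does not allow jumps along curves, and among the H\"older classes it covers those with exponent larger than $1/2$. Tejero \cite{T17} then proved \eqref{formula} almost everywhere for piecewise $W^{2,1}$-potentials with jumps on piecewise $C^{2,\alpha}$ curves, $\alpha>1/2$.

Here we find the exact regularity needed in the latter theorem, and we allow the curves to be merely Lipschitz. By a {\it piecewise $W^{s,p}$-potential} we mean a finite sum
$$
V=\sum_{j} q_j\,\chi_{\Omega_j},
$$
where $q_j\in W^{s,p}(\R^2)$ and the $\Omega_j\subset\Omega$ are Lipschitz domains. The $W^{s,p}$ are the Sobolev--Slobodeckij spaces, with $W^{s,\infty}=C^{0,s}$ for $0<s<1$.

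\begin{theorem}\label{main}
Let $s>0$ and $1\le p\le\infty$. If
$$
s>\max\{1/p,\,1/3\}\qquad\text{or}\qquad s=p=1,
$$
then every piecewise $W^{s,p}$-potential satisfies \eqref{formula} for almost every $x\in\Omega$. For any other pair $(s,p)$ there is a real-valued piecewise $W^{s,p}$-potential, belonging to $L^4$, for which \eqref{formula} fails on a set of positive measure.
\end{theorem}

Thus the two derivatives of \cite{T17} can be lowered to one and no further. Moreover, piecewise $C^{0,s}$-potentials are always recovered precisely when $s>1/3$, which is below the threshold $1/2$ of the $L^2$ theory. The jump set can also be much rougher than a Lipschitz curve.

\begin{theorem}\label{bv}
Formula \eqref{formula} holds for almost every $x\in\Omega$ if $V\in BV(\R^2)$. It remains true if we add to $V$ a finite sum $\sum_jq_j\chi_{E_j}$, where $q_j\in C^{0,s}(\R^2)$ with $s>1/3$ and the sets $E_j\subset\Omega$ have finite perimeter.
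\end{theorem}

When there are no jumps, part of the critical line becomes admissible. The case $p=2$ of the next theorem is the result of \cite{AFR16}.

\begin{theorem}\label{nojumps}
Let $s>0$ and $1\le p\le\infty$, with $(s,p)\neq(1/3,3)$. Then \eqref{formula} holds almost everywhere for all potentials $V\in W^{s,p}(\R^2)$ if and only if $s\ge1/p$ and $s>1/3$.
\end{theorem}

We have not been able to decide the pair $(1/3,3)$ in Theorem~\ref{nojumps}. No pair is left undecided in Theorem~\ref{main}.

The exponent $1/3$ comes from the estimate
\begin{equation}\label{introMax}
\Big\Vert\sup_{|t|\le R}|e^{it\partial_1\partial_2}f|\Big\Vert_{L^3(\R^2)}\le C_\epsilon R^{1/3+\epsilon}\norm{f}{L^3(\R^2)},\qquad \operatorname{supp}\widehat f\subset[-1,1]^2,
\end{equation}
proved in Section~\ref{maximal}. Its elliptic counterpart follows from the estimate of Du, Guth and Li \cite{DGL17} for $L^2$ data, but that estimate is false for the nonelliptic equation \cite{RVV06}; see also \cite{PST26} for the elliptic equation with $L^p$ data. The bound \eqref{introMax} is the one predicted by the restriction conjecture for the hyperbolic paraboloid, where the best range we know of is $p>22/7$ \cite{DW25}. We reach $p=3$ by using that a maximal function only sees a two-dimensional subset of space-time.

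The proof uses the broad--narrow method of Bourgain and Guth \cite{BG11} in the form given by Du and Zhang \cite{DZ19}, which was adapted to indefinite quadratic forms and $L^2$ data by Barron, Erdo\u{g}an and Harris \cite{BEH21}. The new point is that with $L^3$ data, and a suitable class of weights, the induction closes both for frequencies near a null line and for frequencies near any other line.

In Section~\ref{rec} we prove Theorems~\ref{main} and~\ref{bv}, including the counterexamples. Theorem~\ref{nojumps} is proved in the final section.

\section{Preliminaries}

\subsection{Quadratic phase integrals and solutions}\label{quadratic}

Let $\phi_x=\psi_x+\overline{\psi_x}$ and
$$
T^\lambda[F](x)=\frac\lambda\pi\int_{\R^2} e^{i\lambda\phi_x}F .
$$
In the orthogonal coordinates $y=2^{-1/2}(z_1+z_2,z_1-z_2)$, used for $x$ as well, we have $\phi_x=2\Phi_x$ and $T^\lambda=U_{1/(2\lambda)}$, where
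$$
\Phi_x(y)=(x_1-y_1)(x_2-y_2),\qquad U_tF(x)=\frac1{2\pi t}\int_{\R^2} e^{i\Phi_x(y)/t}F(y)\,dy .
$$
All our classes of potentials are invariant under this change of coordinates. The operator $U_t=e^{it\partial_1\partial_2}$ has Fourier multiplier $e^{-it\xi_1\xi_2}$, which defines it for all real $t$.

We say that a finite measure $\mu$ is {\it regular at $x$} if $|\mu|(\Phi_x^{-1}(Z))=0$ for every Borel null set $Z\subset\R$. The Riemann--Lebesgue lemma, applied to the push-forward of $\mu$, then gives
\begin{equation}\label{RL}
\lim_{t\to0}\int e^{i\Phi_x/t}\,d\mu=0 .
\end{equation}
Absolutely continuous measures are regular at every $x$, because $\nabla\Phi_x$ has only one zero.

\begin{lemma}\label{parts}
Let $F\in BV(\R^2)$ have compact support and write $I_F(x)=\int|x-y|^{-1}\,d|DF|(y)$.

i) For all $t>0$ we have $|U_tF(x)|\le C(\norm{F}{\infty}+I_F(x))$.

ii) If $x$ is a Lebesgue point of $F$, $I_F(x)<\infty$, and $DF$ is regular at $x$, then $U_tF(x)\to F(x)$ as $t\to0^+$.
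\end{lemma}

\begin{proof}
Let $b$ be a smooth vector field equal to $(y_2,y_1)/(i|y|^2)$ for $|y|\ge1$, and let $G=(2\pi)^{-1}(1-\diver b)\,b$. For $|y|>1$ we have $b\cdot\nabla e^{iy_1y_2}=e^{iy_1y_2}$, and so
$$
2\pi\diver(e^{iy_1y_2}G)=e^{iy_1y_2}\big(1-\diver(b\diver b)\big).
$$
Hence $h=(2\pi)^{-1}e^{iy_1y_2}-\diver(e^{iy_1y_2}G)$ satisfies $|h(y)|\le C(1+|y|)^{-4}$. Put $h_t=t^{-1}h(t^{-1/2}\cdot)$ and $G_t=t^{-1/2}G(t^{-1/2}\cdot)$. Integrating by parts,
$$
U_tF(x)=h_t*F(x)+\int e^{i\Phi_x(y)/t}\,G_t(x-y)\cdot dDF(y).
$$
Since $|G_t(y)|\le C/|y|$, this proves $i)$.

For $y\neq0$ we have $G_t(y)\to G_0(y)=(y_2,y_1)/(2\pi i|y|^2)$. Under the hypotheses of $ii)$, dominated convergence allows us to replace $G_t$ by $G_0$ in the last integral, which then tends to zero by \eqref{RL}. Thus $U_tF(x)\to F(x)\int h$. Taking for $F$ a test function shows that $\int h=1$.
\end{proof}

We will work with potentials in the Lorentz space $L^{2,1}$, with
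$$
\norm{V}{L^{2,1}}=\int_0^\infty|\{|V|>c\}|^{1/2}\,dc .
$$
This space contains the compactly supported functions of $L^r$, $r>2$. It also contains $BV(\R^2)$, by the coarea formula and the isoperimetric inequality. As $\int_E|z-\zeta|^{-1}d\zeta\le C|E|^{1/2}$, we have
\begin{equation}\label{lorentz}
\sup_z\int\frac{|V(\zeta)|}{|z-\zeta|}\,d\zeta\le C\norm{V}{L^{2,1}}.
\end{equation}
Following \cite{AFR16}, we fix an open square $Q\supset\overline\Omega$ and define
$$
S^\lambda_V[F]=\tfrac14\,\partial_{\overline z}^{-1}\Big[e^{-i\lambda\phi_x}\chi_Q\,\partial_z^{-1}\big[e^{i\lambda\phi_x}VF\big]\Big],\qquad w_{\lambda,x}=\sum_{n\ge1}(S_V^\lambda)^n[1],
$$
where $\partial_{\overline z}^{-1}$ and $\partial_z^{-1}$ are the convolutions with $1/(\pi z)$ and $1/(\pi\overline z)$. For $V\in H^\sigma$, $\sigma>0$, it is shown in \cite{AFR16} that $w_{\lambda,x}$ does not contribute to the limit \eqref{formula}. Unbounded functions of bounded variation need not lie in any such space, so we prove the following version.

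\begin{lemma}\label{remainder}
Let $V\in L^{2,1}$ and $x\in\Omega$. For large $\lambda$ the series defining $w_{\lambda,x}$ converges in $L^\infty(Q)$, and $u_{\lambda,x}\in H^1(\Omega)$ solves $\Delta u=Vu$. Moreover,
$$
\lim_{\lambda\to\infty}\Big(\frac{\lambda}{\pi}\int_{\partial\Omega}e^{i\lambda\overline{\psi_x}}\,(\Lambda_V-\Lambda_0)[u_{\lambda,x}]-T^\lambda[V](x)\Big)=0 .
$$
\end{lemma}

\begin{proof}
Let $\mathcal C$ be either Cauchy transform and let $G\in L^{2,1}$ vanish outside $Q$. The set $\mathcal K_G=\{\mathcal C[GF]:\norm{F}{\infty}\le1\}$ is precompact in $C(\overline Q)$. For bounded $G$ this is the Arzel\`a--Ascoli theorem, and the general case follows by truncation and \eqref{lorentz}. The functions $\mathcal C[e^{\pm i\lambda\phi_x}G]$ belong to $\mathcal K_G$ and tend to zero pointwise by \eqref{RL}. Therefore
\begin{equation}\label{uniform}
\norm{\mathcal C[e^{\pm i\lambda\phi_x}G]}{L^\infty(Q)}\to0 .
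\end{equation}
In particular, the uniformly bounded operators $H\mapsto\partial_{\overline z}^{-1}[e^{-i\lambda\phi_x}\chi_QH]$ tend strongly to zero on $C(\overline Q)$, and hence uniformly on $\mathcal K_V$. This means that the norm of $S_V^\lambda$ on $L^\infty(Q)$ tends to zero. So $w=w_{\lambda,x}$ is well defined, $\norm{w}{L^\infty(Q)}\to0$, and $w=S^\lambda_V[1+w]$. The last identity gives $w\in H^1(Q)$ and, after differentiation, $\Delta u_{\lambda,x}=Vu_{\lambda,x}$ in $Q$.

Since $e^{i\lambda\overline{\psi_x}}$ is harmonic, the definition of the DtN map shows that the difference in the statement equals $T^\lambda[Vw](x)$. By Fubini's theorem,
$$
T^\lambda[Vw](x)=-\frac{\lambda}{4\pi}\int_Qe^{-i\lambda\phi_x}H_1H_2,
$$
where $H_1=\partial_{\overline z}^{-1}[e^{i\lambda\phi_x}V]$ and $H_2=\partial_z^{-1}[e^{i\lambda\phi_x}V(1+w)]$. Both functions tend to zero uniformly on $\overline Q$, by \eqref{lorentz} and \eqref{uniform}. Their gradients stay bounded in $L^{2,1}$, because the Beurling transform is bounded on $L^{2,1}$ by real interpolation. We apply part $i)$ of Lemma~\ref{parts} to $\chi_Q\overline{H_1H_2}$. Using \eqref{lorentz} and $x\notin\partial Q$, we obtain
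$$
|T^\lambda[Vw](x)|\le C\norm{H_1H_2}{L^\infty(Q)}+C\norm{\chi_Q(H_1\nabla H_2+H_2\nabla H_1)}{L^{2,1}}\to0 .\qedhere
$$
\end{proof}

\begin{remark}
The trace of $u_{\lambda,x}$ is computed from $\Lambda_V$ by the boundary integral equation of \cite[Theorem 1.1]{AFR16}. The regularity of $V$ is used there to ensure that $S_V^\lambda:H^1(\Omega)\to H^1(Q)$ is compact and has no nonzero fixed point for large $\lambda$. Both properties hold for $V\in L^{2,1}$. Indeed, $F\mapsto VF$ is compact from $H^1(\Omega)$ to $L^{3/2}$, the two Cauchy transforms take $L^{3/2}$ to $W^{1,6}(Q)\subset L^\infty(Q)$, and $S_V^\lambda$ is a contraction on $L^\infty(Q)$.
\end{remark}

\subsection{Piecewise $W^{s,p}$-potentials}

For $0<s<1$ and $p<\infty$, a function $q\in L^p$ belongs to $W^{s,p}$ when
\begin{equation}\label{slob}
\int_{|h|<1/2}\norm{q(\cdot+h)-q}{p}^p\,\frac{dh}{|h|^{2+sp}}<\infty .
\end{equation}
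The next lemma moves the jumps of a potential into a function of bounded variation.

\begin{lemma}\label{split}
Let $1<p<\infty$ and $1/p<\sigma<s<1$. Suppose that $q$ has compact support and that either

i) $q\in W^{s,p}$ and $E$ is a bounded Lipschitz domain, or

ii) $q\in C^{0,s}$ and $E$ is a bounded set of finite perimeter.

\noindent Then $q\chi_E=F+G$, where $F\in BV$ and $G\in W^{\sigma,p}$ have compact support.
\end{lemma}

\begin{proof}
Let $\varphi_n$ be a standard mollifier supported in the disc of radius $2^{-n}$. Put $q_0=\varphi_0*q$, $q_n=(\varphi_n-\varphi_{n-1})*q$ and $\chi_n=\varphi_n*\chi_E$. Then
\begin{equation}\label{pieces}
\norm{q_n}{p}+2^{-n}\norm{\nabla q_n}{p}\le C2^{-ns},\qquad \norm{\nabla\chi_n}{\infty}\le C2^n .
\end{equation}
We take $G=\sum q_n\chi_n$ and $F=\sum F_n$, with $F_n=q_n(\chi_E-\chi_n)$. Interpolating between $L^p$ and $W^{1,p}$ gives $\norm{q_n\chi_n}{W^{\sigma,p}}\le C2^{-n(s-\sigma)}$, so $G\in W^{\sigma,p}$. It remains to sum the total variations of the $F_n$.

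In case $i)$, $F_n$ is supported in the $2^{-n}$-neighbourhood $Y_n$ of $\partial E$, which has measure at most $C2^{-n}$. The $W^{1,1}$ trace theorem, applied to the function $q_n(1-2^n\operatorname{dist}(\cdot,\partial E))_+$, bounds $\int_{\partial E}|q_n|$ by $C\int_{Y_n}(2^n|q_n|+|\nabla q_n|)$. By the product rule and H\"older's inequality,
$$
|DF_n|(\R^2)\le C\int_{Y_n}\big(2^n|q_n|+|\nabla q_n|\big)\le C2^{-n(s-1/p)} .
$$
In case $ii)$, \eqref{pieces} also holds with $p=\infty$. Since $\norm{\chi_E-\chi_n}{1}\le C2^{-n}$ and $|D(\chi_E-\chi_n)|(\R^2)\le C$, we get $|DF_n|(\R^2)\le C2^{-ns}$.
\end{proof}

\subsection{Data with bounded frequency}

We write $Uf(x,t)=U_tf(x)$ and denote by $\cX$ the set of $f\in L^2(\R^2)$ with $\widehat f$ supported in $[-1,1]^2$. By scaling, the estimates that we prove for $\cX$ also hold with $[-2,2]^2$ in place of $[-1,1]^2$. The Fourier multiplier with symbol $m$ is denoted by $P_m$.

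Let $m$ be smooth and supported in $[-2,2]^2$, and let $\Gamma_t$ be the convolution kernel of $U_tP_m$. The integral formula for $U_t$ and integration by parts in $\xi$ give
\begin{equation}\label{kernel}
|\Gamma_t(y)|\le \frac{C}{1+|t|},\qquad\text{and}\qquad |\Gamma_t(y)|\le \frac{C}{(1+|y|)^{10}}\quad\text{if } |y|\ge6|t| .
\end{equation}
Thus, for $R\ge1$,
\begin{equation}\label{majorant}
\sup_{|t|\le R}|\Gamma_t(y)|\le C(1+|y|)^{-1}(1+|y|/R)^{-9}.
\end{equation}
The right-hand side has integral at most $CR$, and so
\begin{equation}\label{L1}
\Big\Vert\sup_{|t|\le R}|U_tP_mf|\Big\Vert_{1}\le CR\norm{f}{1}.
\end{equation}

If $\widehat f$ is supported in $[-2,2]^2$, then $Uf$ is reproduced by convolution with a fixed Schwartz function on $\R^3$. Hence
\begin{equation}\label{constant}
\sup_{|z'-z|\le r}|Uf(z')|\le C_r\int_{\R^3}|Uf(z+\zeta)|\,(1+|\zeta|)^{-100}\,d\zeta .
\end{equation}

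Next, let $\tau$ range over boundedly overlapping translates of an axis-parallel rectangle. Suppose that $m_\tau$ is supported in $\tau$ and is the tensor product of two functions of uniformly bounded variation. Then
\begin{equation}\label{sum}
\sum_\tau\norm{P_{m_\tau}f}{p}^p\le C_p\norm{f}{p}^p,\qquad 2\le p<\infty,
\end{equation}
uniformly in the dimensions of the rectangle. For smooth bump functions equal to one on $\tau$ and adapted to its double, this follows by interpolation between $p=2$ and $p=\infty$. One then applies $P_{m_\tau}$, which is uniformly bounded on $L^p$ by the theorem of M.~Riesz.

Finally we state the three results from restriction theory that we use. The first is the trilinear estimate of Bennett, Carbery and Tao; its hypothesis says that the normals $(\xi_2,\xi_1,1)$ over the three squares are linearly independent. The second is the decoupling theorem of Bourgain and Demeter for the parabola. The third is the bilinear estimate of Lee and Vargas, which is needed only for Theorem~\ref{nojumps}.

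\begin{theorem}[\cite{BCT06}]\label{trilinear}
Let $\tau_1,\tau_2,\tau_3$ be closed squares such that no line meets all three, and let $\epsilon>0$. There is a constant $C$ such that
$$
\int_B|Uf_1\,Uf_2\,Uf_3|\le Cr^\epsilon\norm{f_1}{2}\norm{f_2}{2}\norm{f_3}{2}
$$
whenever $\widehat{f_j}$ is supported in $\tau_j$ and $B\subset\R^3$ is a ball of radius $r\ge1$.
\end{theorem}

\begin{theorem}[\cite{BD15}]\label{decoupling}
Let $0<\delta\le1\le C_0$ and $\epsilon>0$. Let $I$ range over subintervals of $[-C_0,C_0]$ of length at most $C_0\delta$, no more than $C_0$ of which meet any given interval of length $\delta$. If $G_I$ are Schwartz functions on $\R^2$ with Fourier supports in $\{(\sigma,\nu):\sigma\in I,\ |\nu-\sigma^2|\le C_0\delta^2\}$, then
$$
\Big\Vert\sum_IG_I\Big\Vert_6\le C_{C_0,\epsilon}\,\delta^{-\epsilon}\Big(\sum_I\norm{G_I}{6}^2\Big)^{1/2}.
$$
\end{theorem}

\begin{theorem}[\cite{L06,V05}]\label{bilinear}
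Let $\tau_1,\tau_2$ be closed squares whose projections on each coordinate axis are disjoint, and let $r>5/3$. There is a constant $C$ such that $\norm{Uf_1\,Uf_2}{L^r(\R^3)}\le C\norm{f_1}{2}\norm{f_2}{2}$ whenever $\widehat{f_j}$ is supported in $\tau_j$.
\end{theorem}

\section{Maximal estimate}\label{maximal}

For a positive measure $\mu$ on $\R^3$ we write
$$
\langle\mu\rangle=\sup_{z\in\R^3,\ r\ge1}r^{-2}\mu(B(z,r)).
$$

\begin{theorem}\label{weighted}
Let $\epsilon>0$, $R\ge1$, and let $\mu$ be supported in $\R^2\times[-R,R]$. Then
$$
\int|Uf|^3\,d\mu\le C_\epsilon R^{1+\epsilon}\langle\mu\rangle\norm{f}{3}^3,\qquad f\in\cX .
$$
\end{theorem}

We fix integers $K\ge M\ge100$, to be chosen in terms of $\epsilon$. Until the end of the proof, constants without subscripts are independent of $K$ and $M$. For $k\in\Z^3$ let
$$
B_k=K^2\big(k+[-\tfrac12,\tfrac12)^3\big),\qquad \omega_k(z)=(1+|K^{-2}z-k|)^{-100}.
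$$
As in \cite{DZ19}, we measure $Uf$ in $L^6$ on these cubes. Since $1=\frac36+\frac12$, H\"older's inequality then leads us to measure a weight $v:\Z^3\to[0,\infty)$ by
$$
[v]=\sup_{z\in\R^3,\ r\ge1}\frac1r\Big(\sum_{|k-z|\le r}v_k^2\Big)^{1/2};
$$
see \cite{CIW24} for a similar use of powers of the weight. This quantity is translation invariant, and $v_k\le[v]$. For $R\ge1$, let $\cA(R)$ be the best constant such that
$$
\sum_{|k_3|\le R}v_k\norm{Uf}{L^6(B_k)}^3\le\cA(R)\,[v]\,\norm{f}{3}^3
$$
for all weights $v$ and all $f\in\cX$. It is nondecreasing in $R$. Using \eqref{majorant} and Young's inequality for each value of $k_3$, we see that
\begin{equation}\label{trivial}
\cA(R)\le C_KR^4 .
\end{equation}

We now describe the rescaling. Suppose that $\widehat g$ is supported in the rectangle $c+[-\delta_1,\delta_1]\times[-\delta_2,\delta_2]$, where $c\in[-1,1]^2$ and $0<\delta_1,\delta_2\le1$. Define $\tilde g\in\cX$ by $g(x)=e^{ic\cdot x}\tilde g(\delta_1x_1,\delta_2x_2)$, and let
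$$
\cL(x,t)=\big(\delta_1(x_1-c_2t),\ \delta_2(x_2-c_1t),\ \delta_1\delta_2t\big).
$$
A change of variables shows that
\begin{equation}\label{scaling}
|Ug|=|U\tilde g|\circ\cL,\qquad \det\cL=(\delta_1\delta_2)^2,\qquad \norm{\tilde g}{p}^p=\delta_1\delta_2\norm{g}{p}^p .
\end{equation}
Let $\delta_-$ and $\delta_+$ be the smaller and the larger of $\delta_1,\delta_2$. The preimage under $\cL$ of a ball of radius $r$ lies within $Cr/\delta_-$ of a segment of length $Cr/(\delta_-\delta_+)$. Therefore
\begin{equation}\label{cover}
\cL^{-1}B(z,r)\ \text{ is covered by $C/\delta_+$ balls of radius $r/\delta_-$.}
\end{equation}

\begin{lemma}\label{rescale}
Let $g$ be as above and suppose that $\rho=\delta_1\delta_2R\ge1$. Then
$$
\sum_{|k_3|\le R}v_k\norm{Ug}{L^6(\omega_k)}^3\le C\delta_-^{-1}\delta_+^{-1/2}\big(\cA(3\rho)+C_K\big)[v]\,\norm{g}{3}^3 .
$$
\end{lemma}

\begin{proof}
For $j\in\Z^3$ let $Z_j$ be the set of $k$ with $|k_3|\le R$ and $\cL k\in j+[-\frac12,\frac12)^3$, and put $\tilde v_j=(\sum_{k\in Z_j}v_k^2)^{1/2}$. This weight vanishes for $|j_3|>2\rho$, and by \eqref{cover} it satisfies
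$$
[\tilde v]\le C\delta_-^{-1}\delta_+^{-1/2}[v].
$$
As $\Vert\cL\Vert\le C$, we have $1+|K^{-2}\cL z-j|\le C(1+|K^{-2}z-k|)$ for $k\in Z_j$, so that
$$
\sum_{k\in Z_j}\omega_k(z)\le C(1+|K^{-2}\cL z-j|)^{-90}.
$$
By the Cauchy--Schwarz inequality and \eqref{scaling},
\begin{align*}
\sum_{k\in Z_j}v_k\norm{Ug}{L^6(\omega_k)}^3&\le\tilde v_j\Big(\int|Ug|^6\sum_{k\in Z_j}\omega_k\Big)^{1/2}\\
&\le\frac{C\tilde v_j}{\delta_1\delta_2}\sum_{l\in\Z^3}(1+|l|)^{-45}\norm{U\tilde g}{L^6(B_{j+l})}^3 .
\end{align*}
We sum in $j$ and use the definition of $\cA$ for each translate of $\tilde v$. Since $\norm{\tilde g}{3}^3=\delta_1\delta_2\norm{g}{3}^3$, the result is at most
$$
C[\tilde v]\,\norm{g}{3}^3\sum_{l\in\Z^3}(1+|l|)^{-45}\cA(2\rho+|l|).
$$
The terms of the last sum with $|l|\le\rho$ add up to at most $C\cA(3\rho)$. The others add up to at most $C_K$, by \eqref{trivial}.
\end{proof}

\begin{lemma}\label{recursion}
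For $R\ge K^2$ we have
$$
\cA(R)\le C_{K,M,\epsilon}R^{1+\epsilon}+CM\cA(33R/M)+C_{M,\epsilon}K^{2+\epsilon}\cA(3R/K^2).
$$
\end{lemma}

\begin{proof}
Let $\theta$ be a smooth function supported in $[-1,1]$ whose integer translates add up to one. Let $\tau$ range over the squares $c_\tau+[-1/K,1/K]^2$ with $c_\tau\in K^{-1}\Z^2\cap[-1,1]^2$. We write $f_\tau=P_{m_\tau}f$, where $m_\tau(\xi)=(\theta\otimes\theta)(K(\xi-c_\tau))$. Then $f=\sum f_\tau$ for $f\in\cX$, and there are at most $9K^2$ terms.

Given $k$, we call $\tau$ {\it significant} if $\norm{Uf_\tau}{L^6(B_k)}\ge(18K^2)^{-1}\norm{Uf}{L^6(B_k)}$. If a family $\mathcal T$ contains all the significant squares, then
\begin{equation}\label{significant}
\norm{Uf}{L^6(B_k)}\le2\Big\Vert\sum_{\tau\in\mathcal T}Uf_\tau\Big\Vert_{L^6(B_k)} .
\end{equation}
We call $k$ {\it broad} if there are three significant squares that are not met by a common line. If $k$ is not broad, every triangle formed by centres of significant squares lies in a strip of width $3/K$, so its height over its longest side is at most $3/K$. Choosing two of these centres as far apart as possible, we find a line $\ell$ that passes within $3/K$ of all of them. Let $e=(e_1,e_2)$ be a unit vector along $\ell$. We call $k$ {\it flat} if $\min\{|e_1|,|e_2|\}<1/M$, and {\it curved} otherwise. We bound the contribution of each class to $\sum_{|k_3|\le R}v_k\norm{Uf}{L^6(B_k)}^3$.

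\smallskip
{\it Broad indices.} Here $\norm{Uf}{L^6(B_k)}\le C_K\min_j\norm{Uf_{\tau_j}}{L^\infty(B_k)}$ for a triple $\tau_1,\tau_2,\tau_3$ as in Theorem~\ref{trilinear}. There are at most $C_K$ triples, so we may fix one. We divide the indices with $|k_3|\le R$ into blocks $Y$, by placing $(k_1,k_2)$ in a grid of squares of side $R$. Let $Y^*\subset\R^2$ be the $10K^2R$-neighbourhood of the spatial projection of $\bigcup_{k\in Y}B_k$. The sets $Y^*$ have bounded overlap and measure at most $C_KR^2$. Put $h_j=P_{m_{\tau_j}}(f\chi_{Y^*})$. By \eqref{kernel}, for $k\in Y$,
$$
\norm{Uf_{\tau_j}}{L^\infty(B_k)}\le\norm{Uh_j}{L^\infty(B_k)}+E_k,\qquad E_k=C_K\int\frac{|f(y)|\,dy}{(1+|y-K^2(k_1,k_2)|)^{10}} .
$$
Consequently,
$$
\min_j\norm{Uf_{\tau_j}}{L^\infty(B_k)}^3\le4\prod_{j=1}^3\norm{Uh_j}{L^\infty(B_k)}+4E_k^3 .
$$
H\"older's inequality gives $\sum_{|k_3|\le R}E_k^3\le C_KR\norm{f}{3}^3$. For the product we apply \eqref{constant} to each factor and average over $z\in B_k$. A space-time translation of $Uh_j$ does not change $|\widehat{h_j}|$, so Theorem~\ref{trilinear} yields
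$$
\sum_{k\in Y}\prod_{j=1}^3\norm{Uh_j}{L^\infty(B_k)}\le C_{K,\epsilon}R^\epsilon\norm{f}{L^2(Y^*)}^3\le C_{K,\epsilon}R^{1+\epsilon}\norm{f}{L^3(Y^*)}^3 .
$$
Summing in $Y$ and using $v_k\le[v]$, we find that the broad indices contribute at most $C_{K,\epsilon}R^{1+\epsilon}[v]\norm{f}{3}^3$.

\smallskip
{\it Flat indices.} By symmetry we consider only those with $|e_2|<1/M$. The second coordinates of the significant centres then differ by at most $3/M+6/K\le9/M$. For integers $|n|\le M$, let $g_n$ be the sum of the $f_\tau$ with $|c_{\tau,2}-n/M|\le10/M$. By \eqref{significant},
$$
\norm{Uf}{L^6(B_k)}^3\le8\sum_n\norm{Ug_n}{L^6(B_k)}^3 .
$$
The Fourier transform of $g_n$ is supported in $[-1,1]\times[\frac{n-11}M,\frac{n+11}M]$. It equals $\widehat f$ times a sum of consecutive translates of $\theta(K\xi_2)$, and such sums have uniformly bounded variation. Hence $\sum_n\norm{g_n}{3}^3\le C\norm{f}{3}^3$ by \eqref{sum}. By Lemma~\ref{rescale} with $\delta_1=1$ and $\delta_2=11/M$, the flat indices contribute at most
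$$
CM\big(\cA(33R/M)+C_K\big)[v]\,\norm{f}{3}^3 .
$$

{\it Curved indices.} Let $\mathcal T$ consist of the squares with centres within $3/K$ of $\ell$, so that $\#\mathcal T\le CK$. Take $c\in\ell\cap[-1,1]^2$ and introduce affine coordinates $(\sigma,r,\nu)$ in the frequency space $\R^3$ by
\begin{align*}
(\xi_1,\xi_2)&=c+\sigma(e_1,e_2)+r(e_1,-e_2),\\
-\xi_3&=c_1c_2+c_2(\xi_1-c_1)+c_1(\xi_2-c_2)+e_1e_2\,\nu .
\end{align*}
This map and its inverse have Lipschitz constants at most $C_M$. The surface $\xi_3=-\xi_1\xi_2$ becomes $\nu=\sigma^2-r^2$, and $|r|\le C_M/K$ on the squares of $\mathcal T$.

Let $\eta$ be a Schwartz function on $\R^3$ with $|\eta|\ge1$ on $[-\frac12,\frac12]^3$ and Fourier support in the unit ball, and let $\eta_k=\eta(K^{-2}\cdot-k)$. For $\tau\in\mathcal T$, the Fourier support of $\eta_kUf_\tau$ lies where $|\nu-\sigma^2|\le C_MK^{-2}$ and $\sigma$ belongs to an interval of length $C_M/K$. At most $C_M$ of these intervals meet a given interval of length $1/K$. We apply Theorem~\ref{decoupling} with $\delta=1/K$ in the variables dual to $(\sigma,\nu)$, and Minkowski's inequality in the remaining one. With \eqref{significant} and H\"older's inequality, this gives
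\begin{align*}
\norm{Uf}{L^6(B_k)}^3&\le C_{M,\epsilon}K^\epsilon\Big(\sum_{\tau\in\mathcal T}\norm{Uf_\tau}{L^6(\omega_k)}^2\Big)^{3/2}\\
&\le C_{M,\epsilon}K^{1/2+\epsilon}\sum_{\tau}\norm{Uf_\tau}{L^6(\omega_k)}^3 ,
\end{align*}
where the last sum is over all the squares. Lemma~\ref{rescale} with $\delta_1=\delta_2=1/K$ produces a further factor $K^{3/2}$. By \eqref{sum}, the curved indices contribute at most
$$
C_{M,\epsilon}K^{2+\epsilon}\big(\cA(3R/K^2)+C_K\big)[v]\,\norm{f}{3}^3 .
$$
Adding the three contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weighted}]
With the constants of Lemma~\ref{recursion}, we choose first $M$ and then $K$ so large that
$$
CM(33/M)^{1+\epsilon}\le\tfrac13,\qquad C_{M,\epsilon}K^{2+\epsilon}(3/K^2)^{1+\epsilon}\le\tfrac13 .
$$
Both arguments of $\cA$ on the right-hand side of that lemma are at most $R/2$. Induction on dyadic ranges of $R$, starting from \eqref{trivial} for $R\le K^2$, gives $\cA(R)\le C_\epsilon R^{1+\epsilon}$.

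Now take $v_k=\mu(B_k)$. Then $v_k^2\le C_K\langle\mu\rangle\mu(B_k)$, and so $[v]\le C_K\langle\mu\rangle$. By \eqref{constant} and H\"older's inequality,
$$
\int|Uf|^3\,d\mu\le C_K\sum_{|k_3|\le R}v_k\norm{Uf}{L^6(\omega_k)}^3 ,
$$
and we conclude by Lemma~\ref{rescale} with $\delta_1=\delta_2=1$.
\end{proof}

\begin{corollary}\label{maxLp}
For $1\le p\le3$, $\epsilon>0$, $R\ge1$ and $f\in\cX$,
$$
\Big\Vert\sup_{|t|\le R}|U_tf|\Big\Vert_p\le C_\epsilon R^{1/p+\epsilon}\norm{f}{p}.
$$
\end{corollary}

\begin{proof}
Let $t:\R^2\to[-R,R]$ be measurable. The push-forward $\mu$ of Lebesgue measure by $x\mapsto(x,t(x))$ satisfies $\langle\mu\rangle\le\pi$. Take a smooth $m$ supported in $[-2,2]^2$ and equal to one on $[-1,1]^2$. The linear operator $f\mapsto U_{t(\cdot)}P_mf$ has norm at most $C_\epsilon R^{1/3+\epsilon}$ on $L^3$ by Theorem~\ref{weighted}, and at most $CR$ on $L^1$ by \eqref{L1}. The result follows by interpolation.
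\end{proof}

\section{Recovery}\label{rec}

By Lemma~\ref{remainder}, we must decide whether $U_tV\to V$ almost everywhere as $t\to0^+$. The next two lemmas deal with the two parts of the decomposition in Lemma~\ref{split}. The first replaces the analysis of stationary points on the jump curves in \cite{T17} by an argument that needs only rectifiability.

\begin{lemma}\label{bvConvergence}
If $F\in BV(\R^2)$ has compact support, then $U_tF\to F$ almost everywhere.
\end{lemma}

\begin{proof}
We may suppose that $F$ is real. The function $I_F$ is locally integrable, so by Lemma~\ref{parts} it suffices to show that $DF$ is regular at almost every $x$. Write $DF=\mathbf n\,|DF|$ with $|\mathbf n|=1$, and let $\nabla^\perp$ be the gradient rotated by a right angle. For fixed $y$, the function $x\mapsto\nabla^\perp\Phi_x(y)\cdot\mathbf n(y)$ vanishes only on a line. By Fubini's theorem, almost every $x$ satisfies
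\begin{equation}\label{transverse}
\nabla^\perp\Phi_x\cdot\mathbf n\neq0\qquad |DF|\text{-almost everywhere.}
\end{equation}
Fix such an $x$ and a Borel null set $Z\subset\R$. By the coarea formula and De Giorgi's structure theorem \cite[Theorems 3.40 and 3.59]{AFP00},
$$
DF=\int_\R\mathbf n_c\,\mathcal H^1|_{J_c}\,dc ,
$$
where, for almost every $c$, the reduced boundary $J_c$ of $\{F>c\}$ is countably rectifiable with unit normal $\mathbf n_c$. The tangential derivative of $\Phi_x$ along $J_c$ has modulus $|\nabla^\perp\Phi_x\cdot\mathbf n_c|$, so the area formula gives
$$
\int_{J_c\cap\Phi_x^{-1}(Z)}|\nabla^\perp\Phi_x\cdot\mathbf n_c|\,d\mathcal H^1=\int_Z\#\big(J_c\cap\Phi_x^{-1}(a)\big)\,da=0 .
$$
Integrating in $c$, we see that the measure $\nabla^\perp\Phi_x\cdot DF$ vanishes on all Borel subsets of $\Phi_x^{-1}(Z)$. By \eqref{transverse}, this forces $|DF|(\Phi_x^{-1}(Z))=0$.
\end{proof}

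\begin{lemma}\label{transfer}
Let $1<p<\infty$ and $0<s<1$, and suppose that
$$
\Big\Vert\sup_{|t|\le R}|U_tf|\Big\Vert_p\le CR^{s}\norm{f}{p},\qquad f\in\cX,\quad R\ge1 .
$$
Then $U_tF\to F$ almost everywhere for every compactly supported $F\in W^{s,p}$.
\end{lemma}

\begin{proof}
With $m$ as in the proof of Corollary~\ref{maxLp}, define $F_n$ by $F_0+\dots+F_n=P_{m(2^{-n}\cdot)}F$. Since $W^{s,p}=B^s_{p,p}$, the sequence $\alpha_n=2^{ns}\norm{F_n}{p}$ belongs to $\ell^p$. The series $\sum F_n$ converges to $F$ in $L^1$, so $U_tF=\sum U_tF_n$ pointwise. We let $x$ range over a disc of diameter $d\ge1$ that contains the support of $F$, and fix $n_0$ with $2^{n_0}\ge4d$. For $2^{-j-1}<t\le2^{-j}$ we split the series in three parts.

The terms with $n\le j/2$ add up to the convolution of $F$ with a kernel of integral one. By \eqref{majorant} and scaling, this kernel is bounded by $C2^j(1+2^{j/2}|y|)^{-10}$. So this part tends to $F(x)$ at every Lebesgue point.

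If $n>j+n_0$, then $U_tF_n$ is the convolution of $F$ with
$$
\frac{2^{2n}}{4\pi^2}\int e^{i(2^ny\cdot\xi-2^{2n}t\xi_1\xi_2)}\big(m(\xi)-m(2\xi)\big)\,d\xi .
$$
For $|y|\le d$ the gradient of the phase has modulus at least $2^{2n}t/4\ge2^n$ on the support of the integrand. Three integrations by parts give $|U_tF_n(x)|\le C2^{-n}\norm{F}{1}$, so this part tends to zero uniformly.

Let $G_j$ be the supremum, over $2^{-j-1}<t\le2^{-j}$, of the modulus of the remaining part. We rescale each $F_n$ and apply the hypothesis with $R=2^{2n+2-j}$, to get
$$
\norm{G_j}{p}\le C\sum_{j/2<n\le j+n_0}2^{(n-j)s}\alpha_n .
$$
By Young's inequality $\sum_j\norm{G_j}{p}^p<\infty$, and so $G_j\to0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bv} and of the first assertion of Theorem~\ref{main}]
Let $\mathcal R$ be the vector space of compactly supported $F\in L^{2,1}$ such that $U_tF\to F$ almost everywhere. By Lemma~\ref{remainder}, it is enough to show that $V\in\mathcal R$.

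Compactly supported functions of bounded variation belong to $\mathcal R$, by Lemma~\ref{bvConvergence}. So do the compactly supported functions of $W^{\sigma,p}$ with $1<p\le3$ and $1/p<\sigma<1$. Indeed, they lie in $L^{2p}$ by Sobolev embedding, and the convergence follows from Corollary~\ref{maxLp} and Lemma~\ref{transfer}.

We may suppose that the $q_j$ have compact support. Theorem~\ref{bv} then follows from case $ii)$ of Lemma~\ref{split} with $p=3$. In Theorem~\ref{main}, if $p=1$, then $q_j\in W^{1,1}$, and $q_j\chi_{\Omega_j}\in BV$ by the trace theorem. If $p>1$, put $p_0=\min\{p,3\}$ and choose $s_0$ with $1/p_0<s_0<\min\{s,1\}$. Then $q_j\in W^{s_0,p_0}$, and $q_j\chi_{\Omega_j}\in\mathcal R$ by case $i)$ of Lemma~\ref{split}.
\end{proof}

We turn to potentials that are not recovered. As in \cite{AFR16,T17}, the failure takes place away from the support of the potential, here in the square $\Sigma=[2,3]^2$. A random selection spares us from estimating the interaction between the pieces of each example.

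\begin{lemma}\label{selection}
Let $\sum_n\norm{F_n}{1}<\infty$ and $c>0$. Suppose that for almost every $x\in\Sigma$ there are times $t_i\to0^+$ and indices $n_i$ with $|U_{t_i}F_{n_i}(x)|\ge c$. Then there are $\varepsilon_n\in\{0,1\}$ such that $F=\sum\varepsilon_nF_n$ satisfies $\limsup_{t\to0^+}|U_tF(x)|\ge c/2$ on a subset of $\Sigma$ of positive measure.
\end{lemma}

\begin{proof}
Choose the $\varepsilon_n$ independently and uniformly, and fix $x$ as in the hypothesis. Switching $\varepsilon_{n_i}$ changes $U_{t_i}F(x)$ by at least $c$, so the event $|U_{t_i}F(x)|\ge c/2$ has probability at least $1/2$. By Fatou's lemma, infinitely many of these events occur with probability at least $1/2$. As $U_tF(x)$ is jointly continuous in $(\varepsilon,x,t)$ for $t>0$, the limit superior is measurable, and Fubini's theorem completes the proof.
\end{proof}

We fix a nonzero smooth function $\beta$, supported in $(0,1)$, with $0\le\beta\le1$. In the first example each thin horizontal strip acts as a lens that focuses on a small disc of $\Sigma$.

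\begin{lemma}\label{holderExample}
There is a continuous function $F$, supported in $[0,1]^2$ and belonging to $W^{1/3,p}$ for all $3<p\le\infty$, such that $U_tF\not\to0$ on a subset of $\Sigma$ of positive measure.
\end{lemma}

\begin{proof}
For $n\ge1$ let $J_n=\lceil n^{-1/3}2^{2n/3}\rceil$ and $r_n=2^{-n}J_n\le1$. Then
$$
\sum_nJ_nr_n^2\ge\sum_n\frac1n=\infty .
$$
Choose points $a_{n,j}\in\Sigma$, for $0\le j<J_n$, independently and uniformly. By the second Borel--Cantelli lemma and Fubini's theorem, we can fix a choice such that almost every $x\in\Sigma$ lies in infinitely many of the discs $B(a_{n,j},r_n/4)$. Define
$$
F_{n,j}(y)=r_n\exp\big(-i2^n\Phi_{a_{n,j}}(y)\big)\,\beta(y_1)\,\beta(J_ny_2-j).
$$
Note that $\sum_{n,j}\norm{F_{n,j}}{1}\le\sum_nr_n<\infty$.

Let $a=a_{n,j}$ and $b=j/J_n$, and let $x\in\Sigma$ satisfy $|x-a|\le r_n/4$. We choose $t$ so that $t^{-1}(x_2-b)=2^n(a_2-b)$. Then $t^{-1}\ge2^{n-1}$ and $|t^{-1}-2^n|\le2^n|x-a|$. Moreover,
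\begin{multline*}
t^{-1}\Phi_x(y)-2^n\Phi_a(y)=2^n(a_2-b)(x_1-a_1)\\
-(y_2-b)\big((t^{-1}-2^n)(x_1-y_1)+2^n(x_1-a_1)\big).
\end{multline*}
The first term on the right does not depend on $y$. On the support of $F_{n,j}$ the second has modulus at most $4J_n^{-1}2^n|x-a|\le1$. As $\cos1>1/2$, we obtain
$$
|U_tF_{n,j}(x)|\ge\frac{1}{4\pi t}\norm{F_{n,j}}{1}\ge\frac1{8\pi}\Big(\int\beta\Big)^2 .
$$
Lemma~\ref{selection} now provides $F=\sum\varepsilon_{n,j}F_{n,j}$ for which convergence fails.

For fixed $n$ the supports of the $F_{n,j}$ are disjoint. Hence $\sum_j\varepsilon_{n,j}F_{n,j}$ is bounded by $r_n\le2n^{-1/3}2^{-n/3}$, and its gradient by $C2^nr_n$. For $|h|<1/2$ this gives
$$
\norm{F(\cdot+h)-F}{\infty}\le C\sum_nr_n\min\{1,2^n|h|\}\le C|h|^{1/3}\big(\log(1/|h|)\big)^{-1/3}.
$$
So $F\in C^{0,1/3}$, and \eqref{slob} holds for $s=1/3$ and $3<p<\infty$.
\end{proof}

The second example uses the travelling waves behind the counterexample of \cite{RVV06}. They are now emitted by small ripples of a $C^1$ curve, and amplified by an unbounded function $q$.

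\begin{lemma}\label{jumpExample}
There are Lipschitz domains $E,E_0\subset[-1,1]^2$ and a real, compactly supported function $q$, belonging to $W^{1/p,p}$ for all $1<p<\infty$, such that $F=q\chi_E-q\chi_{E_0}$ satisfies $U_tF\not\to0$ on a subset of $\Sigma$ of positive measure.
\end{lemma}

\begin{proof}
Let $g(r)=\log\log(10/|r|)$ and $q(y)=\zeta(y)g(y_2)$, where $\zeta$ is a real smooth function supported in $(-2,2)^2$ and equal to one on $[-1,1]^2$. For $0<h<1/2$ we have
\begin{align*}
|g(r\pm h)-g(r)|&\le\frac{Ch}{|r|\log(10/|r|)},&&2h\le|r|\le3,\\
|g(r)-g(3h)|&\le\frac{\log(3h/|r|)}{\log(1/h)},&&|r|\le3h .
\end{align*}
Integrating the $p$-th powers, with $p>1$, we find that $\norm{q(\cdot+h)-q}{p}^p\le C_p|h|(\log(1/|h|))^{-p}$ for vectors $h$ with $|h|<1/2$. By \eqref{slob}, $q\in W^{1/p,p}$.

For $n\ge2$ let $N_n=\exp\exp(4^n)$, and let $I_n$ be the set of integers $l$ such that $N_n^{-1}[2\pi l,2\pi l+1]\subset(2^{-n-1},2^{-n})$. Then $\#I_n\ge c2^{-n}N_n$. We set
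$$
\gamma_n(y_1)=\frac{2^{-n}}{N_n}\sum_{l\in I_n}\beta(N_ny_1-2\pi l),\qquad F_n=q\,\chi_{\{0<y_2<\gamma_n(y_1)\}} .
$$
The region in the last formula has area at least $c4^{-n}/N_n$, and $q\ge4^n$ there. Thus $F_n\ge0$ and $\norm{F_n}{1}\ge c/N_n$. These regions are disjoint, so $\sum\norm{F_n}{1}\le\norm{q}{1}$.

Given $x\in\Sigma$, take $t=x_2/N_n$. Then
$$
t^{-1}\Phi_x(y)=N_nx_1-N_ny_1-N_ny_2\,\frac{x_1-y_1}{x_2}.
$$
On the support of $F_n$ we have $N_ny_1\in[0,1]+2\pi\Z$, while the last term has modulus at most $3/8$. Modulo $2\pi$, the phase therefore stays in an interval of length $2$, and
$$
|U_tF_n(x)|\ge\frac{1}{4\pi t}\norm{F_n}{1}\ge \frac{c}{12\pi} .
$$
Lemma~\ref{selection} provides $F=\sum\varepsilon_nF_n$ for which convergence fails. The function $\gamma=\sum\varepsilon_n\gamma_n$ is $C^1$, because $\norm{\gamma_n}{C^1}\le C2^{-n}$. Finally, $F=q\chi_E-q\chi_{E_0}$ almost everywhere, with
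$$
E=\{|y_1|<1,\ -1<y_2<\gamma(y_1)\},\qquad E_0=(-1,1)\times(-1,0).\qedhere
$$
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{main}]
If $p>3$ and $s\le1/3$, we take the real or the imaginary part of the function in Lemma~\ref{holderExample}; convergence fails for at least one of them. If $1<p\le3$ and $s\le1/p$, we take the function in Lemma~\ref{jumpExample}. The latter also serves when $p=1$ and $s<1$, since $q$ has compact support and belongs to $W^{1/r,r}$ for $1<r<1/s$.

In each case we have a real function $F\in L^4$ that vanishes on $\Sigma$. Translations commute with $U_t$ and dilations only rescale $t$, so we can move the square $[-3,3]^2$ into $\Omega$. After multiplying by a small constant, $-\Delta+F$ is coercive on $H^1_0(\Omega)$, and $0$ is not a Dirichlet eigenvalue. By Lemma~\ref{remainder}, \eqref{formula} fails for this potential on a set of positive measure.
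\end{proof}

\section{Potentials without jumps}

To reach the line $s=1/p$ we must remove the $\epsilon$ from Corollary~\ref{maxLp} when $p<3$. We first show that separated frequencies gain a power of $R$.

\begin{lemma}\label{gain}
Let $2<p<3$ and let $\tau_1,\tau_2\subset[-1,1]^2$ be as in Theorem~\ref{bilinear}. There are $C,\kappa>0$ such that
$$
\int|Uf\,Ug|^{p/2}\,d\mu\le CR^{1-\kappa}\langle\mu\rangle\big(\norm{f}{p}\norm{g}{p}\big)^{p/2}
$$
whenever $R\ge1$, $\mu$ is supported in $\R^2\times[-R,R]$, and $f,g\in\cX$ have Fourier supports in $\tau_1,\tau_2$.
\end{lemma}

\begin{proof}
We normalise $\langle\mu\rangle=1$. Let $m_j$ be smooth, equal to one on $\tau_j$, and supported in slightly larger squares that still satisfy the hypothesis. For arbitrary $f,g$ put $\mathcal B(f,g)=UP_{m_1}f\cdot UP_{m_2}g$. By Theorem~\ref{weighted},
\begin{equation}\label{B3}
\norm{\mathcal B(f,g)}{L^{3/2}(\mu)}\le C_\epsilon R^{2/3+\epsilon}\norm{f}{3}\norm{g}{3}.
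\end{equation}
The Fourier support of $\mathcal B(f,g)$ is bounded and unit balls have $\mu$-measure at most one. So Theorem~\ref{bilinear} implies that $\norm{\mathcal B(f,g)}{L^{7/4}(\mu)}\le C\norm{f}{2}\norm{g}{2}$. For $l\in\Z^2$ let $Y_l=R(l+[0,1)^2)$, and let $\mu_l$ be the restriction of $\mu$ to $Y_l\times\R$. Its mass is at most $CR^2$, so by H\"older's inequality
$$
\norm{\mathcal B(f,g)}{L^1(\mu_l)}\le CR^{6/7}\norm{f}{2}\norm{g}{2}.
$$
Write $f_n=f\chi_{Y_n}$ and $g_n=g\chi_{Y_n}$. We always have $|UP_{m_1}f_n|\le C\norm{f_n}{2}$. On $Y_l\times[-R,R]$ this improves to $C(R|n-l|)^{-3}\norm{f_n}{2}$ when $|n-l|\ge10$, by \eqref{kernel}. The same holds for $g$, and so in all cases
$$
\norm{\mathcal B(f_n,g_{n'})}{L^1(\mu_l)}\le CR^{6/7}\frac{\norm{f_n}{2}}{(1+|n-l|)^3}\,\frac{\norm{g_{n'}}{2}}{(1+|n'-l|)^3}.
$$
Summing in $n,n',l$ with the Cauchy--Schwarz and Young inequalities,
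\begin{equation}\label{B2}
\norm{\mathcal B(f,g)}{L^1(\mu)}\le CR^{6/7}\norm{f}{2}\norm{g}{2}.
\end{equation}
Write $1/p=\vartheta/2+(1-\vartheta)/3$. Bilinear interpolation of \eqref{B3} and \eqref{B2} bounds the norm of $\mathcal B:L^p\times L^p\to L^{p/2}(\mu)$ by $C_\epsilon R^{2/p-\vartheta/7+\epsilon}$. It remains to take $\epsilon<\vartheta/7$.
\end{proof}

The next proof uses a dichotomy between separated pairs and strips that is familiar for this surface; see \cite{L06,V05,DW25}. We arrange it so that the strips appear with constant one, which allows us to iterate without loss.

\begin{theorem}\label{lossless}
For $1\le p<3$, $R\ge1$ and $f\in\cX$,
$$
\Big\Vert\sup_{|t|\le R}|U_tf|\Big\Vert_p\le C_pR^{1/p}\norm{f}{p}.
$$
\end{theorem}

\begin{proof}
We may suppose that $R$ is a power of two. Arguing as in Corollary~\ref{maxLp}, it suffices to prove that $\norm{Uf}{L^p(\mu)}\le C_pR^{1/p}\norm{f}{p}$ when $2<p<3$, $\mu$ is supported in $\R^2\times[-R,R]$, and $\langle\mu\rangle\le1$.

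For $\delta\in\{1,\frac12,\frac14,\dots\}$, an interval of type $\delta$ is a subinterval of $[-1,1]$ of length $2\delta$ with endpoints in $\frac\delta2\Z$. A rectangle $\tau$ of type $(\delta_1,\delta_2)$ is a product of two such intervals. We divide it into $8\times8$ congruent cells. Any union of four consecutive columns, or of four consecutive rows, is a rectangle of type $(\delta_1/2,\delta_2)$ or $(\delta_1,\delta_2/2)$, which we call a child of $\tau$. Two cells are {\it separated} if their column indices differ by at least two, and so do their row indices.

A family of cells with no separated pair is contained in a child. This is clear if the family occupies at most three consecutive columns. Otherwise it contains cells $a,b$ whose column indices differ by at least three, and whose row indices therefore differ by at most one. Every other cell of the family is at least two columns away from $a$ or from $b$, and hence at most one row away from that cell. So the family lies in four consecutive rows.

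In this proof $f_\tau$ denotes $P_{\chi_\tau}f$. Let
$$
W_\tau(z)=\max\min\{|Uf_a(z)|,|Uf_b(z)|\},
$$
with the maximum over the separated pairs $a,b$ of cells of $\tau$. The cells with $|Uf_a(z)|>W_\tau(z)$ include no separated pair. Hence some child $\tau'$, depending on $z$, satisfies $|Uf_\tau(z)|\le|Uf_{\tau'}(z)|+32W_\tau(z)$. Iterating from $\tau=[-1,1]^2$, we obtain
\begin{equation}\label{telescope}
|Uf|\le\sum_{\delta_1\delta_2R=1}\max_\tau|Uf_\tau|+32\sum_{\delta_1\delta_2R>1}\max_\tau W_\tau ,
\end{equation}
where the maxima are over the rectangles of type $(\delta_1,\delta_2)$.

Fix such a rectangle $\tau$, put $\rho=\delta_1\delta_2R$, and rescale as in \eqref{scaling}. The push-forward $\tilde\mu$ of $\mu$ by $\cL$ is supported where $|t|\le\rho$, and $\langle\tilde\mu\rangle\le C\delta_+^{-1}\delta_-^{-2}$ by \eqref{cover}. The cells of $\tau$ become those of $[-1,1]^2$, so Lemma~\ref{gain} is needed for only finitely many pairs of squares. It gives
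$$
\int W_\tau^p\,d\mu\le C\rho^{1-\kappa}\,\delta_+^{-1}\delta_-^{-2}\,\delta_1\delta_2\sum_a\norm{f_a}{p}^p=CR\,\delta_+\rho^{-\kappa}\sum_a\norm{f_a}{p}^p ,
$$
with the sum over the cells of $\tau$. When $\rho=1$, the bound \eqref{majorant} gives $\int|Ug|^p\,d\tilde\mu\le C\langle\tilde\mu\rangle\norm{g}{p}^p$ for $g\in\cX$, and the same computation yields
$$
\int|Uf_\tau|^p\,d\mu\le CR\,\delta_+\norm{f_\tau}{p}^p .
$$
We bound the maxima in \eqref{telescope} by $\ell^p$ sums and use \eqref{sum}. Each pair $(\delta_+,\rho)$ comes from at most two types, so
$$
\norm{Uf}{L^p(\mu)}\le CR^{1/p}\norm{f}{p}\sum_{\delta_+\le1\le\rho}(\delta_+\rho^{-\kappa})^{1/p}.
$$
The sum runs over powers of two, and it converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nojumps}]
Suppose that $s\ge1/p$ and $s>1/3$. In view of Theorem~\ref{main}, only the case $s=1/p$ with $1<p<3$ remains. Then $V\in L^{2p}$ by Sobolev embedding, so $V\in L^{2,1}$. Theorem~\ref{lossless} and Lemma~\ref{transfer} show that $U_tV\to V$ almost everywhere, and \eqref{formula} follows from Lemma~\ref{remainder}.

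For any other pair $(s,p)\neq(1/3,3)$, either $p>3$ and $s\le1/3$, or $s<1/p$. In the first case the potential built from Lemma~\ref{holderExample} belongs to $W^{s,p}(\R^2)$. In the second case so does the potential built from Lemma~\ref{jumpExample}. Indeed, for $p>1$ and $s<1/p$, multiplication by the characteristic function of a bounded Lipschitz domain preserves $W^{s,p}$; see \cite[Corollary 1.4.4.5]{G85}. The case $p=1$ follows from this because the potential has compact support.
\end{proof}

\end{document}
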